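\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{conv}[thm]{Convention}
\newtheorem{recoll}[thm]{Recollection}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
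\newcommand{\map}{\mathrm{map}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Rig}{2\mathrm{Ring}^{\mathrm{rig}}}
\newcommand{\Fr}{\mathrm{Free}^{\mathrm{rig}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\colim}{colim}

\title{Motivic Noshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramzi showed that every locally rigid $2$-ring has a fully faithful rigid extension $D$ with $K(D^\dbl)\simeq \End(\one_D)^{BS^1}$, so that chromatic redshift fails for rigid categories. We compute the entire category of localizing motives over these same $D$: Hochschild homology induces a symmetric monoidal equivalence
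$$\Mot_{D^\dbl}\simeq \Ind\big(\Fun(BS^1,D^\dbl)\big).$$
Ramzi's theorem is the effect of this equivalence on endomorphisms of the unit. It follows that the height does not go up, however many times one passes to motives before taking $K$-theory, and that motives over a nonzero rigid base can be compactly generated.

The new ingredient is that every circle action on a dualizable object becomes, in some rigid extension, a summand of the Hochschild homology of a dualizable separable algebra.
\end{abstract}

\tableofcontents
\setcounter{secnumdepth}{0}

\section{Introduction}
Algebraic $K$-theory takes a commutative ring spectrum of height $n\geq 0$ to one of height $n+1$. This form of the redshift philosophy of Ausoni and Rognes \cite{AR} is now a theorem \cite{CMNN,LMMT,Yuan,BSY}. For rigid symmetric monoidal stable categories, it was disproved by Ramzi. His main theorem \cite[Theorem 2.1]{Noshift} embeds any locally rigid $2$-ring $C$, for instance $\Sp_{T(n)}$, in a rigid extension $D$ for which both maps
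\begin{equation}\label{eq:ramzi}
K(D^\dbl)\longrightarrow \End_{\Mot_D}(\one)\longrightarrow \End(\one_D)^{BS^1}
\end{equation}
are equivalences. Here $\Mot_D$ is the $D$-linear version of the category of localizing motives of \cite{BGT}. Jin \cite{Jin} has since shown that for rigid categories, compactly generated or not, $K$-theory either preserves the height or raises it by one.

The equivalences \eqref{eq:ramzi} describe a single mapping spectrum in the category of motives, and one may ask whether the rest of that category is equally simple. Experience over rings suggests otherwise. Efimov \cite{Efimov} proved that motives over a rigid base form a rigid category, but also that they are not compactly generated over $\Q[x]$. Ramzi \cite{NotCG} extended the latter result to all connective $\mathbb E_2$-rings with nonzero rationalization.

Our main result is that over the categories $D$ above, motives can be described completely.

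\begin{thm*}[Motivic Noshift, Theorem \ref{thm:main}]
Every locally rigid $2$-ring $C$ has a rigid extension $D$ for which base change and Hochschild homology are symmetric monoidal equivalences
$$(\Mot_{D^\dbl})^\dbl\xrightarrow{\ \simeq\ }(\Mot_D)^\dbl\xrightarrow{\ \simeq\ }\Fun(BS^1,D^\dbl).$$
Moreover, $\Mot_{D^\dbl}$ and $\Mot_D$ are generated under colimits by motives of dualizable separable algebras. In particular
$$\Mot_{D^\dbl}\simeq\Ind\big(\Fun(BS^1,D^\dbl)\big).$$
\end{thm*}

Taking endomorphisms of the unit in the first display gives back \eqref{eq:ramzi}. No further enlargement of $D$ is needed: the theorem holds for the extensions constructed in \cite{Noshift}, and for all $\aleph_1$-Nullstellensatzian rigid $T(n)$-local categories (Theorem \ref{thm:NS}).

\begin{rmk*}
We know of no earlier example of a nonzero rigid base whose category of localizing motives has been determined, or has been shown to be compactly generated. We say nothing about the expectation in \cite{NotCG} that compact generation never holds over a nonzero \emph{ring}.
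\end{rmk*}

Since motives over a rigid category again form a rigid category, the construction can be repeated. Put $\Mot^{(0)}=\Ind(D^\dbl)$ and $\Mot^{(k+1)}=\Mot_{\Mot^{(k)}}$. If $D$ has height $n$, the results of \cite{Noshift,Jin} leave open whether $K(\Mot^{(1)})$ has height $n$ or $n+1$, so redshift might only have been postponed. In fact it never occurs.

\begin{cor*}[Iterated Noshift, Corollary \ref{cor:iterated}]
Every nonzero rigid $\Sp_{T(n)}$-algebra has a rigid extension $D$ such that, for all $k\geq 0$,
$$L_{T(n+1)}K(\Mot^{(k)})=0\qquad\text{and}\qquad L_{T(n)}K(\Mot^{(k)})\neq 0.$$
\end{cor*}

The case $k=0$ is the Noshift theorem \cite[Corollary 2.2]{Noshift}. In another direction, when $D$ is rigid we obtain the $K$-theory of \emph{every} $D$-linear category. It is negative cyclic homology in the smooth and proper case, and Efimov's refined negative cyclic homology in general (Corollaries \ref{cor:HC} and \ref{cor:refined}).

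Over a connective rational commutative ring, the circle acts trivially on the Hochschild homology of a dualizable motive \cite{Mathew,NotCG}. This form of Hodge-to-de Rham degeneration is the obstruction to compact generation used in \cite{NotCG}. The main work of this paper is to show that over rigid categories the circle action is subject to no constraint at all.

\begin{thm*}[Corollary \ref{cor:retract}]
Let $C$ be a locally rigid $2$-ring and let $X$ be a dualizable object of $C$ with an $S^1$-action. There are a rigid extension $C\to D$ and a dualizable separable algebra $A$ in $D$ such that $X$ is an $S^1$-equivariant retract of $\HH(A/D)$.
\end{thm*}

\begin{ex*}
Take $C=\Mod_\Q$ and $X=\Q[S^1]$. We get a rigid category with $\End(\one)=\Q$, containing a smooth and proper algebra whose Hochschild homology has a summand with free circle action.
\end{ex*}

\subsection*{Proof strategy}
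We have to show that Hochschild homology is fully faithful on dualizable motives, that it is essentially surjective, and that dualizable motives generate.

Full faithfulness (Proposition \ref{prop:hodge}) follows from Ramzi's argument for \eqref{eq:ramzi}, run with an arbitrary motive in place of a shift of the unit. That argument produces \emph{maps} between motives. For the other two claims we need to produce dualizable \emph{objects}.

Both claims follow from one statement (Theorem \ref{thm:pairing}): after a rigid extension, any equivariant pairing $Y_1\otimes Y_2\to\one$ factors through the duality pairing of $\HH(A)$, for some dualizable separable algebra $A$. Applied to $X\otimes X^\vee\to\one$, this gives essential surjectivity. Applied to the pairings behind the trace class maps of Efimov's rigidity theorem, it gives generation.

The algebra $A$ comes from an interval in a category of cospans of finite anima with marked points. Requiring the marks to form a \emph{set} makes pushouts fill in certain holes, and this makes the interval separable. Its Hochschild homology is the unmarked circle with the rotation action. When we adjoin maps from $Y_1$ and $Y_2$ to this circle, the endomorphism algebra of the unit becomes free on connected diagrams. We can therefore prescribe the value of the cylinder, which is the pairing.

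\subsection*{Relation to other work}
The framework, the categories $D$ and the method of Section \ref{sec:maps} come from \cite{Noshift}. As there, we use the results of Ramzi, Sosnilo and Winges \cite{RSW}, and the description of free rigid categories due to Barkan and Steinebrunner, in the form proved in \cite{Free}. Ramzi also shows in \cite{Free} that every rigid category embeds in a compactly generated one. Here we achieve compact generation for a category of motives by enlarging its base.

The construction in Section \ref{sec:sep} is modelled on two-dimensional field theory. That the circle is the Hochschild homology of the interval goes back to Costello \cite{Costello}; see \cite{BSZ,BZ} for versions with anima of surfaces and graphs. The link between separability and the filling of windows in a surface is familiar from state sums, for which groupoid algebras are a basic example \cite{LP}. Erasing interior marks is a variant of the passage from cospans to corelations \cite{Fong}. Assigning arbitrary values to closed connected diagrams is the idea behind Deligne's interpolation categories \cite{Deligne}. We use no results from the papers cited in this paragraph.

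\subsection*{Sectionwise outline}
Section \ref{sec:prelim} states the results we import and proves some size estimates. Section \ref{sec:sep} constructs the separable algebra and factors pairings through its Hochschild homology. Section \ref{sec:main} proves the main theorem and its corollaries. Section \ref{sec:NS} treats Nullstellensatzian categories.

\subsection*{Conventions}
Categories are $\infty$-categories, $\An$ is the category of anima, and $K$-theory is nonconnective. Mapping anima and mapping spectra are written $\Map$ and $\map$. We write $C^\dbl$ and $C^\kappa$ for the dualizable and the $\kappa$-compact objects of $C$, and $\Sym$ for free commutative algebras. The category $C^{BS^1}=\Fun(BS^1,C)$ has the pointwise tensor product, so its dualizable objects form $\Fun(BS^1,C^\dbl)$. Presheaf categories carry the Day convolution, and we omit the Yoneda embedding from the notation.

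\setcounter{secnumdepth}{3}
\section{Preliminaries}\label{sec:prelim}
\subsection{Categorical algebra}
We use the terminology of \cite[Section 1.1]{Noshift}.

\begin{recoll}
A \emph{$2$-ring} is a presentably symmetric monoidal stable category. It is \emph{locally rigid} if it is compactly generated and its compact objects are dualizable, and \emph{rigid} if in addition its unit is compact. For $C$ locally rigid, $\overline C:=\Ind(C^\dbl)$ is rigid. The canonical functor $\overline C\to C$ is a symmetric monoidal Bousfield localization, and is an equivalence if $C$ is rigid.

A \emph{rigid $C$-algebra} is a locally rigid $2$-ring $D$ with a map of $2$-rings $C\to D$ preserving compact objects. These form a category $\Rig_C$, in which colimits are computed as in $\CAlg(\PrL)_{C/}$. The right adjoint $\Gamma:D\to C$ is $C$-linear and preserves colimits. One calls $D$ a \emph{rigid extension} if $C\to D$ is fully faithful, or equivalently if $\one_C\to\Gamma(\one_D)$ is an equivalence. Since the adjunction is $C$-linear, rigid algebras and rigid extensions are stable under base change along any map of $2$-rings between locally rigid $2$-rings.

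Given maps $R\to\Gamma(\one_D)$ and $R\to S$ in $\CAlg(C)$, we write $D\otimes_RS$ for $D\otimes_{\Mod_R(C)}\Mod_S(C)$. Finally, $\Mod_{C,\omega}$ is the category of compactly generated $C$-modules and $C$-linear left adjoints preserving compact objects.
\end{recoll}

\begin{conv}
Throughout, $\kappa$ is an uncountable regular cardinal and all locally rigid $2$-rings have $\kappa$-compact unit. Any given $C$ satisfies this for large $\kappa$, and the condition passes to rigid $C$-algebras. The category $\Mod_{C,\omega}$ is then $\kappa$-compactly generated. Moreover $D\mapsto D^\kappa$, and hence $D\mapsto D^\dbl$, takes $\kappa$-filtered colimits in $\Rig_C$ to colimits of symmetric monoidal categories.
\end{conv}

Call a category \emph{countable} if it has countably many equivalence classes of objects and its mapping anima have countable homotopy sets and groups.

\begin{lm}\label{lm:size}
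Let $C$ be locally rigid. The following are $\kappa$-compact rigid $C$-algebras:
\begin{enumerate}
\item $\Psh(\mathcal A)\otimes C$, for $\mathcal A$ a countable symmetric monoidal category with all objects dualizable;
\item $\Mod_{\Sym(W)}(C)$, for $W\in C^\kappa$.
\end{enumerate}
\end{lm}
\begin{proof}
They are generated by the compact dualizable objects $a\otimes c$ and $\Sym(W)\otimes c$ respectively, where $a\in\mathcal A$ and $c\in C$ is compact. They corepresent $D\mapsto\Map^\otimes(\mathcal A,D^\dbl)$ and $D\mapsto\Map_{D^\kappa}(W,\one)$. Both functors preserve $\kappa$-filtered colimits. For the first, $\mathcal A$ is $\aleph_1$-compact as a category \cite[Proposition 5.4.1.2]{HTT}, and so also as a symmetric monoidal category, by its monadic resolution.
\end{proof}

We will also use that $\kappa$-compact algebras are closed under pushouts, and that a $\kappa$-compact algebra over a $\kappa$-compact algebra is $\kappa$-compact.

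\begin{defn}
A locally rigid $2$-ring $D$ is \emph{$\kappa$-saturated} if every rigid extension of $D$ which is $\kappa$-compact in $\Rig_D$ admits a $D$-algebra map to $D$.
\end{defn}

Ramzi constructs the categories in \eqref{eq:ramzi} by a small object argument, precisely so that they have this property.

\begin{prop}[{\cite[proof of Theorem 2.1]{Noshift}}]\label{prop:exist}
Every locally rigid $2$-ring has a $\kappa$-saturated rigid extension.
\end{prop}

\begin{lm}\label{lm:bar}
If $D$ is $\kappa$-saturated, then so is $\overline D$.
\end{lm}
\begin{proof}
The base change functor $\Rig_{\overline D}\to\Rig_D$ has the right adjoint $D'\mapsto\overline{D'}$, which preserves $\kappa$-filtered colimits. So if $E$ is a $\kappa$-compact rigid extension of $\overline D$, then $D\otimes_{\overline D}E$ is a $\kappa$-compact rigid extension of $D$. A map $D\otimes_{\overline D}E\to D$ is adjoint to a map $E\to\overline D$.
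\end{proof}

\subsection{Motives}
\begin{recoll}\label{rec:mot}
See \cite[Appendix B]{RSW} and \cite[Section 1.2]{Noshift}. For $C$ locally rigid, let $M_C:\Mod_{C,\omega}\to\Mot_C$ be the universal localizing invariant preserving filtered colimits. Its target is a $2$-ring, and $M_C$ is symmetric monoidal, essentially surjective and compatible with base change. In particular, every motive is a filtered colimit of motives of $\kappa$-compact modules. If $C$ is rigid, then $\map(\one,M_C(E))\simeq K(E^{\aleph_0})$. We write $\Mot_{C^\dbl}$ for $\Mot_{\overline C}$.
\end{recoll}

The next statements are quantitative forms of results of \cite{RSW}. They are Corollary 1.39, Lemma 1.41 and the proof of Example 2.12 in \cite{Noshift}.

\begin{prop}\label{prop:RSW}
Let $E\in\Mod_{C,\omega}$ be $\kappa$-compact.
\begin{enumerate}
\item Every map $M_C(E)\to\one$ has the form $M_C(j)^{-1}M_C(f)$ for a diagram $E\xrightarrow{f}E'\xleftarrow{j}C$, where $E'$ is $\kappa$-compact, $j$ is fully faithful and $M_C(j)$ is invertible.
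\item There is a fully faithful map $E\to F$ with $F$ $\kappa$-compact and $M_C(F)=0$.
\item For every $n\in\Z$, $\Sigma^nM_C(E)$ is the motive of a $\kappa$-compact module.
\end{enumerate}
\end{prop}

\begin{recoll}\label{rec:HH}
For $\mathcal V\in\CAlg(\PrL)$ and a dualizable $\mathcal V$-module $E$, let $\HH(E/\mathcal V)\in\mathcal V^{BS^1}$ be the dimension of $E$, with the circle action given by the cobordism hypothesis \cite{HSS}. It commutes with base change in $\mathcal V$, and we omit $\mathcal V$ when it is clear. For an algebra $A$ we write $\HH(A)$ for the value on its category of modules. The underlying object is $A\otimes_{A\otimes A^\op}A$, the realization of the cyclic bar construction. For $C$ locally rigid, $\HH$ descends to a map of $2$-rings $\Mot_C\to C^{BS^1}$ \cite[Definition 1.42]{Noshift}. On endomorphisms of the unit, this is the second map in \eqref{eq:ramzi}.
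\end{recoll}

\begin{lm}\label{lm:HHsmall}
If $E\in\Mod_{C,\omega}$ is $\kappa$-compact, then $\HH(E/C)$ is $\kappa$-compact in $C$.
\end{lm}
\begin{proof}
The module $E$ is the $\kappa$-filtered union of its submodules generated by fewer than $\kappa$ compact objects, so it is generated by one such set $S$. It is thus the category of enriched presheaves on a $C$-enriched category with objects $S$, that is, on an algebra in the monoidal category $\Fun(S\times S,C)$ of matrices. As $\kappa$ is uncountable, this algebra is a $\kappa$-filtered colimit of algebras with $\kappa$-compact entries. Hence $E$ is a retract of the presheaves on one of them. So $\HH(E/C)$ is a retract of the realization of a cyclic bar construction with $\kappa$-compact terms.
\end{proof}

A map $f:M\to M'$ in a $2$-ring is \emph{trace class} if there are an object $N$ and maps $\beta:M\otimes N\to\one$ and $\gamma:\one\to N\otimes M'$ with $f\simeq(\beta\otimes M')(M\otimes\gamma)$. We call $N$ a \emph{witness}. Efimov's rigidity theorem can be stated as follows.

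\begin{thm}[{\cite[Theorem 0.3]{Efimov}}]\label{thm:efimov}
If $C$ is rigid, the unit of $\Mot_C$ is compact, and $\Mot_C$ is generated under colimits by colimits of sequences of trace class maps.
\end{thm}

\begin{cor}\label{cor:traceclass}
Let $C$ be locally rigid. Then $\Mot_C$ is generated under colimits by colimits of sequences in which each map factors through a trace class map $M\to M'$ having a witness $N$ such that $\HH(M)$ and $\HH(N)$ are $\kappa$-compact in $C$.
\end{cor}
\begin{proof}
Suppose first that $C$ is rigid. Let $M_0\to M_1\to\cdots$ be a sequence of trace class maps, with data $(N_i,\beta_i,\gamma_i)$. As the unit is compact, $\gamma_i$ factors through $N_i'\otimes M_{i+1}'$ for some maps $N_i'\to N_i$ and $M'_{i+1}\to M_{i+1}$ from motives of $\kappa$-compact modules. Then $M_i\to M_{i+1}$ factors through $M_{i+1}'$, and $M'_{i+1}\to M_{i+2}$ is trace class with witness $N'_{i+1}$. By Lemma \ref{lm:HHsmall}, the sequence $M_0\to M_2\to\cdots$ has the required form.

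In general, $\overline C\to C$ is a localization, so $C\otimes_{\overline C}E\simeq E$ for every $C$-module $E$. The map of $2$-rings $\Mot_{\overline C}\to\Mot_C$ is therefore essentially surjective. It preserves sequences of the stated form, because $\HH$ commutes with base change and $\overline C\to C$ preserves $\kappa$-compact objects.
\end{proof}

\subsection{Free rigid algebras}
The forgetful functor $\Rig_C\to\Mod_{C,\omega}$ preserves filtered colimits. Its left adjoint $\Fr_C$ therefore preserves $\kappa$-compact objects. Put $R_E:=\Gamma(\one_{\Fr_C(E)})\in\CAlg(C)$.

\begin{thm}[Barkan--Steinebrunner, Ramzi]\label{thm:free}
Let $C$ be locally rigid.
\begin{enumerate}
\item There is an equivalence $R_E\simeq\Sym(\HH(E/C)_{hS^1})$, natural in $E\in\Mod_{C,\omega}$. For a map $f:E\to C$, the functor $\Fr_C(E)\to C$ induces the augmentation of $R_E$ determined by the equivariant map $\HH(f):\HH(E/C)\to\one$.
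\item If $E\to F$ is fully faithful, so is $\Fr_C(E)\otimes_{R_E}R_F\to\Fr_C(F)$.
\end{enumerate}
\end{thm}

See \cite[Corollaries 4.8 and 4.11]{Free}, or \cite[Corollary 1.62 and Proposition 2.4]{Noshift}. The description of the augmentation is naturality together with \cite[Corollary 1.58 and Construction 1.65]{Noshift}.

\section{Separable algebras and circle actions}\label{sec:sep}
\begin{defn}
An associative algebra $A$ in a $2$-ring is \emph{finite separable} if its underlying object is dualizable and the multiplication $A\otimes A\to A$ has a section as a map of bimodules.
\end{defn}

If $A$ is finite separable in a locally rigid $D$, then $\Mod_A(D)$ is smooth and proper, that is, dualizable in $\Mod_{D,\omega}$. Indeed, its evaluation preserves compact objects because $A$ is dualizable, and its coevaluation does because $A$ is a retract of the free bimodule. Its motive $M_D(A)$ is therefore dualizable, and so is $\HH(A/D)$.

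This section proves the following.

\begin{thm}\label{thm:pairing}
Let $C$ be locally rigid, let $Y_1,Y_2\in C^{BS^1}$ have $\kappa$-compact underlying objects, and let $\beta:Y_1\otimes Y_2\to\one$ be a map in $C^{BS^1}$. There are a $\kappa$-compact rigid extension $C\to D$, a finite separable algebra $A$ in $D$, and maps
$$f_1:Y_1\to\HH(A/D),\qquad f_2:Y_2\to\HH(A/D)^\vee$$
in $D^{BS^1}$ such that $\ev\circ(f_1\otimes f_2)\simeq\beta$ in $D^{BS^1}$. If $C$ is $\kappa$-saturated, one can take $D=C$.
\end{thm}

\begin{cor}\label{cor:retract}
Every $X\in\Fun(BS^1,C^\dbl)$ is an equivariant retract of $\HH(A/D)$, for some finite separable algebra $A$ in a $\kappa$-compact rigid extension $D$. If $C$ is $\kappa$-saturated, one can take $D=C$.
\end{cor}
\begin{proof}
Apply the theorem to the evaluation $X\otimes X^\vee\to\one$. The conclusion says that $f_2^\vee\circ f_1\simeq\id_X$.
\end{proof}

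\subsection{Cospans of marked anima}
\begin{defn}
A \emph{marked anima} is a map $X=(V_X\to K_X)$ from a finite set to a finite anima. The elements of $V_X$ are its \emph{marks}. Marked anima form a full subcategory $\T\subset\Fun(\Delta^1,\An)$. A map $X\to X'$ is an \emph{enlargement} if $V_X\to V_{X'}$ is injective and $K_X\to K_{X'}$ is an equivalence.
\end{defn}

The category $\T$ has finite colimits. To compute one, form the colimit $V'\to K'$ in $\Fun(\Delta^1,\An)$ and replace it by
\begin{equation}\label{eq:colim}
\pi_0V'\longrightarrow K'\amalg_{V'}\pi_0V',
\end{equation}
which has the same maps to any marked anima. For a pushout, $V'$ is a finite graph, and \eqref{eq:colim} cones off its cycles in $K'$.

Enlargements are the finite composites of cobase changes of $(\emptyset\to\pt)\to(\pt\to\pt)$. They are therefore stable under composition, cobase change and coproducts.

\begin{cons}
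Let $Q_n$ be the following category. Its objects are the usual diagrams of $n$ composable cospans in $\T$. These are the functors $[i,j]\mapsto X_{ij}$, on the poset of nonempty intervals in $[n]$, which are left Kan extended from the intervals with $j-i\leq1$. Its morphisms are the natural transformations which are enlargements on all $X_{ij}$ and equivalences on all $X_{ii}$.

By stability under cobase change, it suffices to impose the enlargement condition on the $X_{i,i+1}$. So $Q_\bullet$ is a Segal object in categories, symmetric monoidal under coproduct, with $Q_0=\T^\simeq$ an anima. The classifying anima functor $|-|$ preserves finite products. Working fibrewise, it also preserves pullbacks over an anima. Hence $|Q_\bullet|$ is a commutative monoid in Segal anima. We let $\G$ be the associated symmetric monoidal category.
\end{cons}

Call a cospan $X\to Z\leftarrow Y$ \emph{reduced} if $V_X\amalg V_Y\to V_Z$ is surjective. The \emph{reduction} of a cospan erases the marks of $Z$ outside the image.

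\begin{lm}\label{lm:G}
\begin{enumerate}
\item $\Map_\G(X,Y)$ is the anima of reduced cospans from $X$ to $Y$, compatibly with coproducts and with equivalences of $X$ and $Y$ in $\T$. The composite of two cospans is the reduction of their pushout.
\item Every $X\in\G$ is self-dual, with coevaluation $\emptyset\to X\leftarrow X\amalg X$.
\item $\G$ is countable.
\end{enumerate}
\end{lm}
\begin{proof}
By construction, $\Map_\G(X,Y)$ is the classifying anima of the category of cospans from $X$ to $Y$ and enlargements. Reduction is right adjoint to the inclusion of the reduced cospans, and an enlargement between reduced cospans is an equivalence. This proves (1).

The map $Q_\bullet^\simeq\to|Q_\bullet|$ defines a symmetric monoidal functor $\mathrm{Cospan}(\T)\to\G$, and (2) holds in any cospan category. For (3), there are countably many finite anima, and the mapping anima between them have countable homotopy sets and groups.
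\end{proof}

\subsection{The interval and the circle}
Consider the two objects
$$I=(\{0,1\}\to\pt),\qquad O=(\emptyset\to S^1).$$
A map $I\to Z$ in $\T$ is a pair of marks of $Z$ together with a path between them in $K_Z$. A map $O\to Z$ is a free loop in $K_Z$. Rotation gives an $S^1$-action on $O$. By Lemma \ref{lm:G}(1), it identifies $S^1$ with the identity component of $\Map_\G(O,O)$.

Consider a reduced cospan $I^{\amalg m}\to Z\leftarrow I^{\amalg n}$ with $K_Z$ contractible. It is determined by which marks of the copies of $I$ it identifies, and its component in $\Map_\G(I^{\otimes m},I^{\otimes n})$ is contractible. We denote it by naming the marks, with the source on the left. For $n\geq0$, put
$$\mu_n=[\,(x_0,x_1),(x_1,x_2),\dots,(x_{n-1},x_n)\mid(x_0,x_n)\,]:I^{\otimes n}\to I.$$

\begin{lm}
The maps $\mu_n$ make $I$ an associative algebra in $\G$.
\end{lm}
\begin{proof}
The map $\mu_1$ is the identity. To insert $\mu_m$ into an input of $\mu_n$, we glue two apexes along one copy of $I$, whose two marks are distinct in the apex of $\mu_n$. So in \eqref{eq:colim} the anima $K'$ is contractible and $V'$ has no cycles, and the composite is $\mu_{n+m-1}$.

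The $n!$ permutations of $\mu_n$ lie in distinct contractible components. These components therefore form a suboperad of the endomorphism operad of $I$, and this suboperad is the associative operad.
\end{proof}

Write $\mu=\mu_2$ and $\eta=\mu_0$, and put
$$\Delta=[\,(x,z)\mid(x,y),(y,z)\,],\qquad p=\Delta\eta=[\,\emptyset\mid(x,y),(y,x)\,].$$
We write $p=p'\otimes p''$ to refer to the two tensor factors. Let $\hat p$ be the endomorphism of the free $I$-bimodule $I\otimes I$ determined by $p$, so $\hat p(a\otimes b)=ap'\otimes p''b$. Let $e:I\to I$ be the map $a\mapsto p''ap'$.

For $n\geq1$, let $L_n$ be the coequalizer in $\T$ which identifies, cyclically, the second mark of each copy of $I$ in $I^{\amalg n}$ with the first mark of the next. So $K_{L_n}$ is the boundary of an $n$-gon, marked at its vertices. The map $I^{\amalg n}\to L_n$ is an epimorphism in $\T$: marks form sets, so factoring through it is only a condition. The cospan $I\to L_1\leftarrow O$, where the loop has degree one, defines a map $c:I\to O$. Read backwards, it defines a map $c':O\to I$.

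\begin{lm}\label{lm:identities}
The following hold in $\G$:
$$\mu\Delta\simeq\id_I,\qquad \hat p\simeq\Delta\mu,\qquad cc'\simeq\id_O,\qquad e\simeq c'c.$$
\end{lm}
\begin{proof}
We use the notation of \eqref{eq:colim}.

For $\mu\Delta$, we glue two copies of $(\{x,y,z\}\to\pt)$ along $I\amalg I$, so $K'$ is a circle. The components of $V'$ corresponding to $x$ and $z$ are contractible. The mark $y$ lies in both copies of $I$, so its component is a circle, which maps to $K'$ by an equivalence. The pushout is thus $(\{x,y,z\}\to\pt)$. Reduction erases $y$ and leaves the identity.

For both $\hat p$ and $\Delta\mu$, the anima $K'$ is contractible and $V'$ has no cycles. Both composites are $[\,(x,y),(y,z)\mid(x,w),(w,z)\,]$.

For $cc'$, the pushout $L_1\amalg_IL_1$ is $L_1$, because $I\to L_1$ is an epimorphism. Reduction erases its mark and leaves the identity of $O$.

For $e$, we glue the apexes of $p$ and $\mu_3$ along two copies of $I$. The first identifies $(y,x)$ with $(x_0,x_1)$, and the second identifies $(x,y)$ with $(x_2,x_3)$. So $K'$ is a circle, with one edge for each copy. The graph $V'$ consists of the two paths $x_1-x-x_2$ and $x_0-y-x_3$, each of which runs along the first edge of $K'$ and then the second. The pushout is therefore a circle with two marks. The source $(x_1,x_2)$ is a loop at one mark, the target $(x_0,x_3)$ is a loop at the other, and both go once around the circle in the same direction. This is also the cospan $I\to L_1\amalg_OL_1\leftarrow I$ representing $c'c$.
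\end{proof}

For an endomorphism $u$ of an object $X$, let $\mathrm{tel}(u)$ be the colimit of $X\xrightarrow{u}X\xrightarrow{u}\cdots$. Suppose $u\simeq sr$, with $r:X\to X'$ and $rs\simeq\id_{X'}$. Interleaving the sequence with copies of $X'$ shows that $X'\xrightarrow{s}X\to\mathrm{tel}(u)$ is an equivalence. Under this equivalence, the map $X\to\mathrm{tel}(u)$ from the first term is $r$.

\begin{prop}\label{prop:sep}
\begin{enumerate}
\item The image of $I$ under any symmetric monoidal functor from $\G$ to a $2$-ring is finite separable.
\item In $\Psh(\G)$ there is an equivalence of underlying objects $\HH(I)\simeq O$, under which the canonical map $I\to\HH(I)$ is $c$.
\end{enumerate}
\end{prop}
\begin{proof}
We work with bimodules in $\Psh(\G)$. A bimodule map out of $I\otimes I$ is determined by its restriction to $\one$. By Lemma \ref{lm:identities} we have $\mu p\simeq\eta$ and $\hat pp\simeq p$. Hence $\mu\hat p\simeq\mu$ and $\hat p\hat p\simeq\hat p$ as bimodule maps.

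The first homotopy extends $\mu$ to a bimodule map $\mathrm{tel}(\hat p)\to I$. On underlying objects, its composite with the equivalence $I\xrightarrow{\Delta}I\otimes I\to\mathrm{tel}(\hat p)$ is $\mu\Delta\simeq\id$. So $\mu$ exhibits the bimodule $I$ as $\mathrm{tel}(\hat p)$.

A functor as in (1) extends to a symmetric monoidal left adjoint on $\Psh(\G)$, which preserves this description. In a stable category with countable sums, the map to the telescope of a homotopy idempotent has a section \cite[Proposition 3.2]{BN}. Applied to bimodules, this proves (1).

The colimit-preserving functor $I\otimes_{I\otimes I^\op}-$ sends $\hat p$ to $e$, and sends $\mu$ to the canonical map $I\to\HH(I)$. So $\HH(I)\simeq\mathrm{tel}(e)$, and (2) follows from $e\simeq c'c$ and $cc'\simeq\id_O$.
\end{proof}

\begin{prop}\label{prop:rotation}
In $\Psh(\G)^{BS^1}$, the object $\HH(I)$ is equivalent to $O$ with the rotation action.
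\end{prop}
\begin{proof}
The identity component of $\Map_\G(O,O)$ is $S^1$. So any circle action on $O$ is the rotation action precomposed with a self-map of $BS^1$ of some degree $d$. A reflection of $O$ exchanges $d$ and $-d$. We must therefore show that the action transported along Proposition \ref{prop:sep}(2) has $d=\pm1$.

The map $c\mu_n$ is the cospan $I^{\amalg n}\to L_n\leftarrow O$, with a loop of degree one. Since $I^{\amalg n}\to L_n$ is an epimorphism, $L_n$ has a contractible anima of automorphisms under $I^{\amalg n}$. Hence the component of $c\mu_n$ in $\Map_\G(I^{\otimes n},O)$ is
\begin{equation}\label{eq:component}
\Map(S^1,K_{L_n})_{\deg 1}.
\end{equation}
The cyclic group $C_n$ acts here by rotating the polygon, and automorphisms of $O$ act on the source. For $n=1$, this shows that the component of $c$ is a circle, and that the orbit of $c$ under an action of degree $d$ has degree $\pm d$.

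Consider first the action on $\HH(I)$ coming from the cyclic bar construction. For each prime $\ell$, the map $I^{\otimes\ell}\to\HH(I)$ from the $(\ell-1)$-simplices is equivariant for $C_\ell\subset S^1$, and its underlying map is $c\mu_\ell$. So \eqref{eq:component}, for $n=\ell$, has a homotopy fixed point under the diagonal $C_\ell$-action. Suppose that $\ell$ divides $d$. Then $C_\ell$ acts trivially on $O$, and evaluation at a point of $S^1$ gives a homotopy fixed point of $K_{L_\ell}$. This is a section of
$$S^1\simeq(K_{L_\ell})_{hC_\ell}\longrightarrow BC_\ell,$$
which is impossible on fundamental groups. No prime divides $d$, so $d=\pm1$ for this action.

The action of Recollection \ref{rec:HH} is usually identified with the cyclic one \cite[Example 4.2.2]{TFT}. We check the part of this identification that we need: for an algebra $A$, the orbits of the canonical map $A\to\HH(A)$ under the two actions agree up to sign on $\pi_1$.

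It suffices to treat the universal algebra $U$, in presheaves on the free symmetric monoidal category on an associative algebra. There $\Map(U,U^{\otimes\bullet+1})$ is the simplicial circle, so $\Map(U,\HH(U))\simeq S^1$. For either action, the orbit is then a self-map of $S^1$ of some degree $m$. Specialize $U$ to the group $\Z$ in $\An$. The map $\Z\to\HH(\Z/\An)\simeq\Map(S^1,S^1)$ meets every component, so $m$ divides the degree of every orbit in this anima.

Both actions on $\Map(S^1,S^1)$ are loop rotation. For the cyclic bar construction this is classical. For the dimension, it holds because $\Mod_\Z(\An)\simeq\An_{/S^1}$ is classified by the symmetric monoidal functor
$$\mathrm{Cob}^{\mathrm{1d,or}}\to\mathrm{Span}(\An)\to\PrL,\qquad N\mapsto\An_{/\Map(N,S^1)}.$$
The orbit of the identity loop has degree one, so $m=\pm1$ in both cases.
\end{proof}

\subsection{Factoring pairings}
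\begin{proof}[Proof of Theorem \ref{thm:pairing}]
Let $\cQ=\Psh(\G)\otimes C=\Fun(\G^\op,C)$. By Lemmas \ref{lm:size} and \ref{lm:G}, it is a $\kappa$-compact rigid $C$-algebra. The functor $\Gamma:\cQ\to C$ is evaluation at the unit $\emptyset$ of $\G$. Put
$$W=(Y_1\otimes O)_{hS^1}\oplus(O\otimes Y_2)_{hS^1}\in\cQ^\kappa,\qquad B=\Gamma(\Sym W)\in\CAlg(C).$$

\emph{Step 1: $B$ is free.} Let $\mathbb F$ be the free commutative monoid on the anima $BS^1\amalg BS^1$. A point of $\mathbb F$ is a finite disjoint union $S$ of oriented circles, each labelled $1$ or $2$. We also regard $S$ as an object of $\G$ with no marks. The pair $(Y_1,Y_2)$ determines a symmetric monoidal functor $Y:\mathbb F\to C$, and
$$\Sym W\simeq\colim_{S\in\mathbb F}\ S\otimes Y(S).$$

By Lemma \ref{lm:G}(1), $\Map_\G(\emptyset,S)$ is the anima of maps from $S$ to a variable finite anima $K$. Let $\cM$ be the anima of pairs consisting of $S\in\mathbb F$ and such a map $S\to K$. Since $\Gamma$ is $C$-linear and preserves colimits,
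$$B\simeq\colim_{S\in\mathbb F}\ \Map_\G(\emptyset,S)\otimes Y(S)\simeq\colim_{(S\to K)\in\cM}Y(S).$$
The lax monoidal structure of $\Map_\G(\emptyset,-)$ is disjoint union. So the algebra structure of $B$ is that of the colimit of the symmetric monoidal functor $(\cM,\amalg)\to C$.

Decomposing $K$ into components shows that $\cM$ is the free commutative monoid on the subanima $\cM_c$ where $K$ is connected. The colimit functor $\An_{/\mathbb F}\to C$ determined by $Y$ is a symmetric monoidal left adjoint, and so preserves free commutative algebras. Hence
$$B\simeq\Sym(B_c),\qquad B_c=\colim_{(S\to K)\in\cM_c}Y(S).$$
The object $B_c$ is $\kappa$-compact, because $\cM_c$ is countable.

\emph{Step 2: the cylinder.} Consider the part of $\cM_c$ where $S$ has one circle of each label, and the two circles map to $K$ by equivalences inducing the same orientation. This is a component, equivalent to $BS^1$, which lies over the diagonal of $BS^1\times BS^1\subset\mathbb F$. It is the family of coevaluations of Lemma \ref{lm:G}(2), that is, it classifies the $S^1$-equivariant coevaluation $\delta:\one\to O\otimes O$.

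This component contributes a direct summand $(Y_1\otimes Y_2)_{hS^1}$ of $B_c$. Its map to $B$ is adjoint to the equivariant map
\begin{equation}\label{eq:cylinder}
Y_1\otimes Y_2\xrightarrow{\ \delta\ }Y_1\otimes O\otimes O\otimes Y_2\longrightarrow W\otimes W\longrightarrow\Sym W.
\end{equation}
By Step 1, there is a map of commutative algebras $\varepsilon:B\to\one_C$ which is $\beta$ on this summand and zero on the summands of $B_c$ given by the other components.

\emph{Step 3: the extension.} Put
$$D=\Mod_{\Sym W}(\cQ)\otimes_{B,\varepsilon}\one_C.$$
By Lemma \ref{lm:size}, this is a pushout of $\kappa$-compact rigid $C$-algebras. It is a rigid extension, since $\Gamma(\one_D)\simeq B\otimes_B\one_C\simeq\one_C$.

Let $A\in D$ be the image of $I$. It is finite separable by Proposition \ref{prop:sep}. By Proposition \ref{prop:rotation} and base change, $\HH(A/D)$ is equivariantly the image of $O$.

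The tautological map $W\to\one_D$ in $D$ consists of equivariant maps $\tau_1:Y_1\otimes O\to\one$ and $\tau_2:O\otimes Y_2\to\one$. By \eqref{eq:cylinder} and the choice of $\varepsilon$, we have
$$(\tau_1\otimes\tau_2)\circ(Y_1\otimes\delta\otimes Y_2)\simeq\beta$$
in $D^{BS^1}$. So we may take $f_1=(\tau_1\otimes O)(Y_1\otimes\delta):Y_1\to O$, and let $f_2:Y_2\to O^\vee$ be adjoint to $\tau_2$.

Finally, if $C$ is $\kappa$-saturated, apply a $C$-algebra map $D\to C$ to $A$, $f_1$ and $f_2$. It preserves finite separable algebras and their Hochschild homology, and it fixes $Y_1$, $Y_2$ and $\beta$.
\end{proof}

\section{Motives and Hochschild homology}\label{sec:main}
We now come to the main theorem. Together with Proposition \ref{prop:exist}, it gives the statement in the introduction.

\begin{thm}\label{thm:main}
Let $D$ be a $\kappa$-saturated locally rigid $2$-ring.
\begin{enumerate}
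\item Both functors $(\Mot_{D^\dbl})^\dbl\to(\Mot_D)^\dbl\xrightarrow{\HH}\Fun(BS^1,D^\dbl)$ are symmetric monoidal equivalences.
\item In $\Mot_{D^\dbl}$ and in $\Mot_D$, the motives of finite separable algebras generate under colimits, and every dualizable motive is a retract of one of them.
\item $\Mot_{D^\dbl}\simeq\Ind(\Fun(BS^1,D^\dbl))$ as $2$-rings.
\end{enumerate}
\end{thm}

We first record two consequences. For the first, recall that Efimov \cite{Efimov} defines motives over any base which is rigid in the sense of Gaitsgory--Rozenblyum, compactly generated or not, and proves that the result is rigid in the same sense. So $\Mot_{(-)}$ is an endofunctor on such categories. Let $\Mot^{(k)}$ be its $k$-fold iterate applied to $\overline D$, and let $K$ denote continuous $K$-theory.

\begin{cor}\label{cor:iterated}
Let $D$ be a $\kappa$-saturated rigid extension of $C$. For every $k\geq0$, $\End(\one_C)$ is a retract of $K(\Mot^{(k)})$ as a commutative ring spectrum. In particular, if $C$ is a nonzero rigid $\Sp_{T(n)}$-algebra, then $L_{T(n+1)}K(\Mot^{(k)})=0$ and $L_{T(n)}K(\Mot^{(k)})\neq0$.
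\end{cor}
\begin{proof}
The trivial action and the forgetful functor make $D^\dbl$ a symmetric monoidal retract of $\Fun(BS^1,D^\dbl)$. By Theorem \ref{thm:main}(3), $\Mot^{(0)}$ is thus a retract of $\Mot^{(1)}$. By functoriality, each $\Mot^{(k)}$ is a retract of $\Mot^{(k+1)}$. So $K(D^\dbl)\simeq\End(\one_C)^{BS^1}$ is a retract of $K(\Mot^{(k)})$, and hence so is $\End(\one_C)$.

Two rings with maps in both directions are $T(m)$-acyclic for the same $m$. In the last case, $\End(\one_C)$ is nonzero and $T(n)$-local, hence $T(n+1)$-acyclic.
\end{proof}

\begin{cor}\label{cor:HC}
Let $D$ be rigid and $\kappa$-saturated, and let $E\in\Mod_{D,\omega}$ have dualizable motive, for instance let $E$ be smooth and proper. Then
$$K(E^{\aleph_0})\simeq\map_D(\one,\HH(E/D))^{hS^1}.$$
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main}(1) to $\map(\one,M_D(E))$.
\end{proof}

\subsection{Maps to dualizable motives}\label{sec:maps}
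For the rest of this section, $D$ is $\kappa$-saturated. The next lemma combines the constructions of \cite[Corollary 2.6, Lemmas 2.15 and 2.17]{Noshift}.

\begin{lm}\label{lm:extend}
Let $i:E\to F$ be a fully faithful map between $\kappa$-compact objects of $\Mod_{D,\omega}$. Let $f:E\to D$ be a map in $\Mod_{D,\omega}$, and let $\theta:\HH(F)\to\one$ be a map in $D^{BS^1}$ with $\theta\circ\HH(i)\simeq\HH(f)$. Then there is a map $g:F\to D$ with $gi\simeq f$ and $\HH(g)\simeq\theta$.
\end{lm}
\begin{proof}
By Theorem \ref{thm:free}(1), $\theta$ defines an augmentation of $R_F$ whose restriction to $R_E$ is homotopic to the one induced by $f$. Choosing a homotopy, we get a diagram of rigid $D$-algebras
$$D\longleftarrow\Fr_D(E)\otimes_{R_E}\one\longrightarrow\Fr_D(F)\otimes_{R_F}\one,$$
in which the left map extends $f$. The right map is fully faithful, being a base change of the one in Theorem \ref{thm:free}(2). So the pushout $D'$ is a rigid extension of $D$. It is $\kappa$-compact by Lemmas \ref{lm:size} and \ref{lm:HHsmall}.

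Choose a $D$-algebra map $D'\to D$, and let $g$ be the composite $F\to D'\to D$. Then $gi\simeq f$. The functor $\Fr_D(F)\to D$ induced by $g$ factors through $\Fr_D(F)\otimes_{R_F}\one$, so it induces the augmentation defined by $\theta$. By Theorem \ref{thm:free}(1), $\HH(g)\simeq\theta$.
\end{proof}

\begin{prop}\label{prop:hodge}
Let $M,P\in\Mot_D$, with $P$ dualizable. Then
$$\map_{\Mot_D}(M,P)\longrightarrow\map_{D^{BS^1}}(\HH(M),\HH(P))$$
is an equivalence.
\end{prop}
\begin{proof}
Replacing $M$ by $M\otimes P^\vee$, we may assume $P=\one$. Both sides take colimits in $M$ to limits, so we may assume $M=M_D(E)$ with $E$ $\kappa$-compact. By Proposition \ref{prop:RSW}(3), it suffices to prove bijectivity on $\pi_0$ for all such $E$.

Surjectivity is Lemma \ref{lm:extend} for the map $0\to E$.

For injectivity, let $\varphi:M_D(E)\to\one$ satisfy $\HH(\varphi)\simeq0$. Write $\varphi=M_D(j)^{-1}M_D(f)$ as in Proposition \ref{prop:RSW}(1). Apply Lemma \ref{lm:extend} to the embedding $j:D\to E'$, the map $\id_D$ and $\theta=\HH(j)^{-1}$. We obtain $r:E'\to D$ with $rj\simeq\id$, so that $\varphi\simeq M_D(rf)$.

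Now choose $E\to F$ as in Proposition \ref{prop:RSW}(2). Since $\HH(rf)\simeq0$, Lemma \ref{lm:extend} with $\theta=0$ extends $rf$ to $F$. So $\varphi$ factors through $M_D(F)=0$.
\end{proof}

\subsection{The equivalence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor $\HH:(\Mot_D)^\dbl\to\Fun(BS^1,D^\dbl)$ is fully faithful by Proposition \ref{prop:hodge}. By Corollary \ref{cor:retract}, every object of the target is a retract of the image of $M_D(A)$, for some finite separable $A$. The source is idempotent complete, so the functor is an equivalence, and every dualizable motive is a retract of some $M_D(A)$.

We turn to generation. Let $f:M\to M'$ be a trace class map in $\Mot_D$, with data $(N,\beta,\gamma)$, such that $\HH(M)$ and $\HH(N)$ are $\kappa$-compact in $D$. Apply Theorem \ref{thm:pairing} to $\HH(\beta)$. We get a finite separable algebra $A$ in $D$, with motive $P$, and maps
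$$f_1:\HH(M)\to\HH(P),\qquad f_2:\HH(N)\to\HH(P^\vee).$$
By Proposition \ref{prop:hodge}, they lift to maps $g_1:M\to P$ and $g_2:N\to P^\vee$.

The maps $\beta$ and $\ev\circ(g_1\otimes g_2)$ from $M\otimes N$ to $\one$ agree on Hochschild homology, so they are homotopic, by the same proposition. Therefore $f\simeq(\beta\otimes M')(M\otimes\gamma)$ is the composite
$$M\xrightarrow{\ g_1\ }P\xrightarrow{\ \gamma\ }P\otimes N\otimes M'\xrightarrow{\ g_2\ }P\otimes P^\vee\otimes M'\xrightarrow{\ \ev\ }M'.$$
So in each sequence of Corollary \ref{cor:traceclass}, every map factors through the motive of a finite separable algebra. The colimit of the sequence is then a sequential colimit of such motives, and hence these motives generate $\Mot_D$.

By Lemma \ref{lm:bar}, everything so far also applies to $\overline D$, which has the same dualizable objects as $D$. This proves (2). Since $\HH$ commutes with base change, it also shows that the composite in (1) is an equivalence, and (1) follows.

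Finally, the unit of $\Mot_{\overline D}$ is compact, so its dualizable objects are compact. They generate, so $\Mot_{\overline D}\simeq\Ind((\Mot_{\overline D})^\dbl)$. Together with (1), this is (3).
\end{proof}

We can now drop the dualizability hypothesis in Corollary \ref{cor:HC}. A $2$-ring $\mathcal W$ has a \emph{rigidification} $\mathcal W^\rig\to\mathcal W$, which is terminal among Gaitsgory--Rozenblyum rigid categories over $\mathcal W$. It is the full subcategory of $\Ind(\mathcal W)$ generated under colimits by the $\Q$-indexed ind-objects whose non-identity transition maps are trace class \cite[Section 4]{LocRig}. For $D$ rigid, $\HH$ therefore lifts uniquely to a map of $2$-rings
$$\HH^{\mathrm{ref}}:\Mot_D\to(D^{BS^1})^\rig.$$
This is Efimov's construction of refined negative cyclic homology \cite{Efimov}.

\begin{cor}\label{cor:refined}
If $D$ is rigid and $\kappa$-saturated, then $\HH^{\mathrm{ref}}$ is an equivalence. In particular $K(E^{\aleph_0})\simeq\map(\one,\HH^{\mathrm{ref}}(E))$ for every $E\in\Mod_{D,\omega}$.
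\end{cor}
\begin{proof}
Put $\mathcal W=D^{BS^1}$. Its unit is $\kappa$-compact, as $BS^1$ is countable. It is compactly generated by objects induced from compact objects of $D$. So each of its objects is a $\kappa$-filtered colimit of objects that are $\kappa$-compact in $D$.

As in the proof of Corollary \ref{cor:traceclass}, a composite of two trace class maps in $\mathcal W$ then factors through one whose source and witness are $\kappa$-compact in $D$. By Theorem \ref{thm:pairing}, the latter factors through a dualizable object. Hence $\mathcal W^\rig\subset\Ind(\mathcal W^\dbl)$. Constant diagrams on dualizable objects give the reverse inclusion. The equivalence of Theorem \ref{thm:main}(3) is thus a lift of $\HH$ to $\mathcal W^\rig$, so it is $\HH^{\mathrm{ref}}$.
\end{proof}

\section{Nullstellensatzian rigid categories}\label{sec:NS}
Following \cite{BSY} and \cite[Definition 3.1]{Noshift}, a rigid $C$-algebra $D$ is \emph{$\kappa$-Nullstellensatzian} if it is nonzero and every nonzero $\kappa$-compact rigid $D$-algebra maps to $D$. Every nonzero rigid $\Sp_{T(n)}$-algebra maps to such an algebra \cite[Corollary 3.15]{Noshift}. The $K$-theoretic Nullstellensatz \cite[Theorem 3.18]{Noshift} has the following strengthening.

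\begin{thm}[Motivic Nullstellensatz]\label{thm:NS}
Let $\kappa$ be an uncountable regular cardinal, let $C$ be a locally rigid $2$-ring with $\kappa$-compact unit, and let $D$ be a $\kappa$-Nullstellensatzian rigid $C$-algebra. Then all conclusions of Theorem \ref{thm:main} hold for $D$.

In particular, if $D$ is an $\aleph_1$-Nullstellensatzian rigid $\Sp_{T(n)}$-algebra, then
$$\Mot_{D^\dbl}\simeq\Ind\big(\Fun(BS^1,D^\dbl)\big),$$
and $L_{T(n+1)}K(\Mot^{(k)})=0$ for all $k\geq0$.
\end{thm}
\begin{proof}
A rigid extension of a nonzero category is nonzero, so $D$ is $\kappa$-saturated. The unit of $\Sp_{T(n)}$ is $\aleph_1$-compact. Now apply Theorem \ref{thm:main}, and apply Corollary \ref{cor:iterated} to $D$ viewed as an extension of itself.
\end{proof}

\end{document}
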